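\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\ch}{ch}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A note on the list Nordhaus--Gaddum problem for many parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"uredi, Kostochka, \v{S}krekovski, Stiebitz and West \cite{fkssw} studied the largest possible sum of the list chromatic numbers of $k$ graphs that decompose $K_n$. For fixed $k\geq 3$, their bounds leave the excess of this maximum over $n$ between order $\ln n$ and order $\sqrt{n\ln n}$. We close this gap and find the leading constant. With $H=\lceil k/2\rceil$, the maximum is
\[ n+\frac{\lfloor k/2\rfloor}{\ln\frac{H}{H-1}}\,\ln n+O(\ln\ln n). \]
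For three graphs this is $n+\log_2 n+O(\ln\ln n)$. We also show that, for large $n$, exactly $H$ of the graphs in an extremal decomposition contain a clique of polynomial size. The upper bound adapts to list coloring the combination of greedy partial colorings and complement matchings that Rabern \cite{rabern} used on Reed's conjecture.
\end{abstract}

Graphs are finite and simple. We write $\ch(G)$ for the list chromatic number of $G$, taken to be $0$ when $G$ has no vertices. The complete $h$-partite graph with parts of size $m$ is $K_{m*h}$. A \emph{pair} in $G$ is a set of two non-adjacent vertices. Parts of a partition may be empty. The integer $k\geq 3$ is fixed, and implied constants may depend on it.

\begin{defn}
A \emph{$k$-decomposition} of $K_n$ is a sequence $G_1,\ldots,G_k$ of spanning subgraphs whose edge sets partition $E(K_n)$. Let $\ch(k;n)$ be the maximum of $\ch(G_1)+\cdots+\ch(G_k)$ over all $k$-decompositions of $K_n$.
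\end{defn}

For two parts the maximum is $n+1$, both for the chromatic number \cite{ng} and for the list chromatic number \cite{ert}. For more parts the two parameters behave differently. A sum of chromatic numbers exceeds $n$ by at most a function of $k$ \cite{plesnik,fkssw}; see also \cite{rabernconvex}. For lists, \cite{fkssw} gives decompositions with excess of order $k\ln(n/k)$, and the upper bound $n+O(\sqrt{n\ln n})$. We know of no later improvement for fixed $k$. In that range the approach through maximum average degree in \cite{carotuza} loses a constant factor.

\begin{defn}
Put $\theta_1=5$ and $\theta_h=\frac{h}{h-1}$ for $h\geq 2$. Let
\[ f(h)=\frac{1}{\ln\theta_h},\qquad H=\left\lceil \frac k2\right\rceil,\qquad c_k=(k-H)f(H). \]
\end{defn}

Our goal is Theorem \ref{main}, which says that $\ch(k;n)=n+c_k\ln n+O(\ln\ln n)$. The value of $\theta_1$ is only a convenience. We start with some arithmetic.

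\begin{lem}\label{arith}
Let $h$ be a positive integer. Then
\begin{itemize}
\item[(a)] $\frac12<f(h)\leq h$ and $h(1-1/\theta_h)\leq 1$,
\item[(b)] $(k-h)f(h)<c_k$ if $h\leq k$ and $h\neq H$.
\end{itemize}
\end{lem}

\begin{proof}
For $h\geq 2$ the number $f(h)$ is the logarithmic mean of $h-1$ and $h$, so $\sqrt{h(h-1)}<f(h)<h-\frac12$. Together with $f(1)=1/\ln 5$, this gives (a).

For (b), let $g(x)=(k-x)(x-\frac12)$. This parabola peaks at $\frac k2+\frac14$, which is at distance $\frac14$ from $H$ and at least $\frac34$ from every other integer. So $g(h)\leq g(H)-\frac12$. Also
\[ g(H)-c_k<H\left(H-\tfrac12-\sqrt{H(H-1)}\right)=\frac{H/4}{H-\frac12+\sqrt{H(H-1)}}<\frac14. \]
Hence $(k-h)f(h)\leq g(h)<c_k$ when $h\geq2$. Finally, $(k-1)f(1)<\frac{k-1}{2}f(2)\leq(k-2)f(2)\leq c_k$.
\end{proof}

Gazit and Krivelevich \cite{gk} proved that $\ch(K_{m*h})\sim f(h)\ln m$ for fixed $h\geq 2$. We need the lower bound with an error term. It comes from the random family of Erd\H{o}s \cite{erdos}, used as in \cite{ert}.

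\begin{lem}\label{multi}
If $h,\lambda\geq 2$ are integers and $m\geq 4h\lambda^2\theta_h^{\lambda}$, then $\ch(K_{m*h})>\lambda$.
\end{lem}

\begin{proof}
Take $P=h\lambda^2$ colors and choose $m$ lists of size $\lambda$ independently and uniformly. One list avoids a given set of $\lambda^2$ colors with probability at least
\[ \left(\frac{P-\lambda^2-\lambda}{P}\right)^{\lambda}\geq\theta_h^{-\lambda}\left(1-\frac1\lambda\right)^{\lambda}\geq\frac{\theta_h^{-\lambda}}{4}. \]
So that set meets all $m$ lists with probability at most $e^{-P}$. As $2^Pe^{-P}<1$, we can choose the lists so that no set of at most $\lambda^2$ colors meets them all. Give these $m$ lists to each part. In a proper coloring the parts use disjoint sets of colors, so some part uses at most $\lambda^2$ colors. This is impossible.
\end{proof}

The idea of placing cliques on the parts of a vertex partition, and graphs of large list chromatic number between them, is from \cite{fkssw}. We gain by making each of the latter graphs $H$-partite.

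\begin{prop}\label{lower}
$\ch(k;n)\geq n+c_k(\ln n-2\ln\ln n)-O(1)$.
\end{prop}

\begin{proof}
Let $n$ be large and put $m=\lfloor n/k^2\rfloor$. Split the vertices as evenly as possible into $V_1,\ldots,V_H$. For $j\leq H$, let $G_j$ consist of the edges inside $V_j$. These graphs contribute $n$ to the sum.

Each $V_j$ contains $k-H$ disjoint sets of size $m$. Hence there are $k-H$ vertex-disjoint copies of $K_{m*H}$ whose edges run between the sets $V_j$. Put one copy in each of $G_{H+1},\ldots,G_k$, and put all remaining edges in $G_k$.

Let $\lambda=\lfloor f(H)(\ln n-2\ln\ln n-D)\rfloor$, where $D>0$ is a constant. Since $\lambda\leq H\ln n$, we have $4H\lambda^2\theta_H^\lambda\leq 4H^3e^{-D}n$, which is at most $m$ if $D$ is large enough. By Lemma \ref{multi}, each of $G_{H+1},\ldots,G_k$ contributes more than $\lambda$.
\end{proof}

For the upper bound we use the following theorem of Alon \cite{alon}.

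\begin{thm}\label{alonthm}
There is an absolute constant $a$ such that $\ch(K_{s*m})\leq a\,m\ln s$ for all $s,m\geq 2$.
\end{thm}

The method of \cite{rabern} is to remove a greedy family of large independent sets and apply $\chi(G)\leq\frac12(\omega(G)+|G|)$ to what is left. The saving in that inequality comes from the following matching in the complement.

\begin{lem}\label{matching}
If $Q$ is a maximum clique of $G$ and $R\subseteq V(G)\smallsetminus Q$, then $Q\cup R$ contains at least $|R|/2$ disjoint pairs.
\end{lem}

\begin{proof}
Take a maximal family of disjoint pairs in $Q\cup R$. The vertices of $Q\cup R$ that it misses form a clique, so there are at most $|Q|$ of them.
\end{proof}

With lists, the two vertices of a pair need not have a color in common. The next lemma shows that a pair still costs the other vertices less than two colors, in the sense of exponential moments.

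\begin{lem}\label{pairs}
Let every vertex $v$ of $G$ have a list $L(v)$ of exactly $\lambda\geq1$ colors, and let $P_1,\ldots,P_\nu$ be disjoint pairs with $20\nu\leq\lambda$. There is a random coloring of $P_1\cup\cdots\cup P_\nu$ from the lists, with no color used on two different pairs, that has the following property. For every vertex $v$, the number $X_v$ of used colors in $L(v)$ satisfies
\[ \E\,\rho^{X_v}\leq\rho^{3\nu/2}\qquad\text{for all }1\leq\rho\leq5. \]
\end{lem}

\begin{proof}
Color the pairs in order. Let $A$ and $B$ be the sets of unused colors in the two lists of the current pair. Both have size at least $\lambda-2\nu\geq\frac9{10}\lambda$. If $A\cap B\neq\emptyset$, give both vertices a common color. This multiplies $\rho^{X_v}$ by at most $\rho$.

Otherwise, choose colors from $A$ and $B$ independently and uniformly. They lie in $L(v)$ with probabilities $p$ and $q$, where $p+q\leq\frac{10}{9}$ because $A$ and $B$ are disjoint. Conditionally on the earlier choices, $\rho^{X_v}$ is multiplied by a factor with expectation
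\[ (1+p(\rho-1))(1+q(\rho-1))\leq\left(1+\tfrac59(\rho-1)\right)^2\leq\rho^{3/2}. \]
The last step holds because $\rho^{3/4}$ is concave and $1+\frac59(\rho-1)\leq\rho^{3/4}$ at both $\rho=1$ and $\rho=5$. Multiplying over the $\nu$ steps proves the lemma.
\end{proof}

\begin{defn}
For $W\subseteq V(G)$, put $y(W)=\ch(G[W])+\ln(|W|+1)+1$.
\end{defn}

We now combine Lemma \ref{pairs} with the random splitting of colors used in \cite{ert,alon}.

\begin{lem}\label{split}
Let $h,N\geq1$. Suppose $V(G)$ is partitioned into a set $S$, pairs $P_1,\ldots,P_\nu$, independent sets $I_1,\ldots,I_h$ and a set $W$. If $|S|\geq20\nu$ and $|S|+\sum_j|I_j|\leq N$, then
\[ \ch(G)\leq|S|+\tfrac32\nu+f(h)\ln N+10h\,y(W). \]
\end{lem}

\begin{proof}
Write $\theta=\theta_h$, $w=\ch(G[W])$ and $y=y(W)$. Put
\[ \ell=f(h)(\ln N+8y+1),\qquad\delta=\frac{2y}{\ell},\qquad\lambda=\left\lceil|S|+\tfrac32\nu+\ell\right\rceil. \]
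By Lemma \ref{arith}(a), we have $\delta\leq\frac12$, and $\lambda$ is at most the claimed bound. Take any assignment of lists of size $\lambda$.

Color the pairs by Lemma \ref{pairs} and set $Y_v=\lambda-X_v-|S|$. Taking $\rho=1/(1-p)$ in that lemma gives
\begin{equation}\label{moment}
\E\,(1-p)^{Y_v}\leq(1-p)^{\ell}\qquad\text{for }0\leq p\leq\tfrac45.
\end{equation}
Next go through $S$, giving each vertex an unused color from its list if there is one. After this, every $v\in I_1\cup\cdots\cup I_h\cup W$ has at least $Y_v$ unused colors in its list.

Label the unused colors independently. A color gets the label $0$ with probability $\delta$, and each of the labels $1,\ldots,h$ with probability $(1-\delta)(1-1/\theta)$. With the remaining probability, which is non-negative by Lemma \ref{arith}(a), it gets no label. There are three kinds of failure.

A vertex $v\in S$ fails if it was left uncolored. This forces $Y_v<0$. By \eqref{moment} with $p=1-1/\theta$ and Markov's inequality, its probability is at most $\theta^{-\ell}\leq\frac1{eN}$.

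A vertex $v\in I_j$ fails if its list has no color labeled $j$. By \eqref{moment} with $p=(1-\delta)(1-1/\theta)$, this has probability at most
\[ \theta^{-\ell}(1+\delta(\theta-1))^{\ell}\leq\theta^{-\ell}e^{4\delta\ell}=\theta^{-\ell}e^{8y}=\frac1{eN}. \]

A vertex $v\in W$ fails if the number $B_v$ of colors labeled $0$ in its list is less than $w$. By \eqref{moment} with $p=\delta/2$, we have $\E\,2^{-B_v}\leq e^{-\delta\ell/2}=e^{-y}$. So $v$ fails with probability at most $2^we^{-y}\leq\frac{1}{e(|W|+1)}$.

These probabilities sum to at most $2/e<1$, so in some outcome no vertex fails. In that outcome, color each $I_j$ with colors labeled $j$, and color $G[W]$ properly with colors labeled $0$. This completes a proper coloring of $G$.
\end{proof}

When $S$ is large, the term $f(h)\ln N$ can be almost entirely removed. The next lemma is a quantitative relative of Ohba's theorem \cite{ohba} that the join of a graph with a large enough clique satisfies $\ch=\chi$.

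\begin{lem}\label{bigclique}
Let $n\geq2$ and $|G|\leq n$. Suppose $V(G)$ is partitioned into a set $S$ and independent sets $J_1,\ldots,J_M$, where $M\geq1$. Let $t_1,\ldots,t_M$ be positive integers, and put $t=\sum_jt_j$ and $z=t+M\ln n$. If $|S|>t$ and
\[ |J_j|<\left(\frac{|S|-t}{z}\right)^{t_j}\qquad\text{for each }j, \]
then $\ch(G)\leq|S|+t$.
\end{lem}

\begin{proof}
Take lists of size $|S|+t$. Give the vertices of $S$ distinct colors from their lists, and let $Z$ be the set of these colors. Call $v\notin S$ \emph{needy} if its list has fewer than $z$ colors outside $Z$. The list of a needy vertex omits fewer than $z$ colors of $Z$.

For each $j$ in turn, repeat the following step $t_j$ times. Among the colors of $Z$ not yet picked, pick one that is omitted by the fewest uncolored needy vertices of $J_j$. Give it to all such vertices that have it in their lists. There are always at least $|S|-t$ colors to pick from, so a step leaves at most a fraction $z/(|S|-t)$ of these vertices uncolored. By the bound on $|J_j|$, every needy vertex gets a color.

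Exactly $t$ vertices of $S$ now carry a picked color. Recolor them one at a time, avoiding the $t$ picked colors and the colors on the other $|S|-1$ vertices of $S$. The lists are long enough for this, and it uses at most $t$ colors outside $Z$.

Each remaining vertex has at least $z-t=M\ln n$ unused colors outside $Z$ in its list. Label all such colors independently and uniformly from $\{1,\ldots,M\}$. A remaining vertex of $J_j$ has no color labeled $j$ with probability at most $(1-1/M)^{M\ln n}<1/n$. So some labeling lets us color the rest of each $J_j$ with colors labeled $j$.
\end{proof}

We next partition the vertices of each graph in a decomposition so that these two lemmas apply. Let $G_1,\ldots,G_k$ be a $k$-decomposition of $K_n$. Choose a maximum clique $Q_i$ in each $G_i$, and put $Q=\bigcup_iQ_i$ and $U=V(K_n)\smallsetminus Q$. A clique of one of the graphs is independent in all the others. In particular, $|Q_i\cap Q_j|\leq1$ for $i\neq j$.

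Let $s\geq3$ be an integer, to be chosen later. Take a maximal family of disjoint $s$-subsets of $U$, each of which is a clique in some $G_i$. Call its members \emph{blocks}, and let $m\leq|U|/s$ be their number. By Ramsey's theorem, the set $U_0$ of vertices of $U$ in no block has size at most some $r=r(k,s)$.

Let $R_i$ be the union of $U_0$ and the blocks that are cliques in $G_i$, and put $U_i=U\smallsetminus R_i$. By Lemma \ref{matching}, we can choose $\nu_i=\lfloor|R_i|/22\rfloor$ disjoint pairs of $G_i$ inside $Q_i\cup R_i$. Let $S_i$ be the rest of $Q_i\cup R_i$, so that $|S_i|\geq|Q_i|+20\nu_i$. The vertex set of $G_i$ is thus partitioned into
\begin{itemize}
\item the set $S_i$ and the $\nu_i$ pairs,
\item the set $U_i$, which is a union of at most $m$ independent sets of size $s$,
\item the set $Q\smallsetminus Q_i$, which is a union of $k-1$ independent sets.
\end{itemize}
Put
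\[ b_i=|S_i|+\tfrac32\nu_i\qquad\text{and}\qquad\mu=(m+1)\ln s. \]
Then $b_i=|Q_i|+|R_i|-\frac12\nu_i\leq|Q_i|+\frac{43}{44}|R_i|+\frac12$. Since $\sum_i|Q_i|\leq|Q|+\binom k2$ and $\sum_i|R_i|\leq|U|+kr$, we get
\begin{equation}\label{saving}
\sum_{i=1}^kb_i\leq n-\frac{|U|}{44}+k^2+kr.
\end{equation}
The saving of $|U|/44$ will pay for coloring the blocks in the graphs where they are independent.

\begin{lem}\label{single}
There is a constant $C\geq1$, depending on $k$ but not on $s$, with the following property. Let $1\leq i\leq k$, and let $A$ be a set of $h\geq1$ indices other than $i$. If $N_0\geq2$ and $\sum_{j\notin A\cup\{i\}}|Q_j|\leq N_0$, then
\[ \ch(G_i)\leq b_i+f(h)\ln n+C(\ln N_0+\mu). \]
\end{lem}

\begin{proof}
We work in $G_i$. Theorem \ref{alonthm} gives $\ch(G_i[U_i])\leq a(m+2)\ln s$, and $\ln(|U_i|+1)\leq\ln(ms+1)\leq\mu$. So $y(U_i)\leq(2a+2)\mu$.

Partition $\bigcup_{j\in A}Q_j\smallsetminus Q_i$ into $h$ independent sets $I_1,\ldots,I_h$. Let $W$ consist of $U_i$ and the rest of $Q\smallsetminus Q_i$. Then $W\smallsetminus U_i$ has at most $N_0$ vertices and can be partitioned into $k$ independent sets. Apply Lemma \ref{split} to $G_i[W]$, with these $k$ sets, with $S=\emptyset$ and no pairs, and with $U_i$ as the last part. This gives
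\[ \ch(G_i[W])\leq k\ln N_0+10k(2a+2)\mu. \]
Also $\ln(|W|+1)\leq2\ln N_0+\mu$. So $y(W)$ is at most $\ln N_0+\mu$ times a constant that depends only on $k$. Now apply Lemma \ref{split} to $G_i$, with $S_i$, the $\nu_i$ pairs, the sets $I_1,\ldots,I_h$ and $W$, and $N=n$.
\end{proof}

Fix $s$ so large that $kC\frac{\ln s}{s}\leq\frac1{88}$, and put $\varepsilon=\frac1{4kC}$. Both depend only on $k$. Since $kC\mu\leq|U|/88+O(1)$, inequality \eqref{saving} gives
\begin{equation}\label{budget}
\sum_{i=1}^k(b_i+C\mu)\leq n-\frac{|U|}{88}+O(1).
\end{equation}

\begin{defn}
An index $i$ is \emph{large} if $|Q_i|\geq n^{\varepsilon}$, \emph{small} if $|Q_i|<(\ln n)^4$, and \emph{medium} otherwise.
\end{defn}

\begin{prop}\label{upper}
For all sufficiently large $n$, one of the following holds.
\begin{itemize}
\item[(a)] $\sum_i\ch(G_i)\leq n+(c_k-\frac15)\ln n$.
\item[(b)] No index is medium, the number $h$ of large indices is positive, and
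\[ \sum_i\ch(G_i)\leq n+(k-h)f(h)\ln n-\frac{|U|}{88}+O(\ln\ln n). \]
\end{itemize}
\end{prop}

\begin{proof}
First apply Lemma \ref{single} to each $i$, with $N_0=2$ and with $A$ the set of all other indices. By \eqref{budget},
\[ \sum_i\ch(G_i)\leq n-\frac{|U|}{88}+k^2\ln n+O(1). \]
If $|U|>100k^2\ln n$, the right side is less than $n$ and (a) holds. So assume $|U|\leq100k^2\ln n$. Then $|Q|\geq n/2$, so the number $h$ of large indices is positive.

Suppose $i$ is not small. We apply Lemma \ref{bigclique} to $G_i$ with $S=S_i$. The sets $J_j$ are the $\nu_i$ pairs, the blocks in $U_i$, and $k-1$ independent sets that partition $Q\smallsetminus Q_i$. Take $t_j=1$ for the pairs and blocks, and $t_j=\lfloor3\ln n/\ln|Q_i|\rfloor+1$ for the other sets. Both $M$ and $t$ are $O(\ln n)$, so $z=O((\ln n)^2)=O(|Q_i|^{1/2})$. As $|S_i|\geq|Q_i|$, for large $n$ we have
\[ \frac{|S_i|-t}{z}\geq|Q_i|^{1/3}>s. \]
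This verifies the hypothesis for the pairs and blocks. It holds for the other sets because $|Q_i|^{t_j/3}>n$. Since $|S_i|+\nu_i\leq b_i$ and $m\leq C\mu$, we obtain
\begin{equation}\label{notsmall}
\ch(G_i)\leq b_i+C\mu+k\left(1+\frac{3\ln n}{\ln|Q_i|}\right).
\end{equation}
The last term is $O(1)$ if $i$ is large, and $O(\ln n/\ln\ln n)$ if $i$ is medium.

Suppose $i$ is small. Apply Lemma \ref{single} with $A$ the set of large indices. We may take $N_0=k(\ln n)^4$ if no index is medium, and $N_0=kn^\varepsilon$ otherwise. This gives
\begin{equation}\label{small}
\ch(G_i)\leq b_i+C\mu+f(h)\ln n+C\ln N_0.
\end{equation}

Now add the bounds \eqref{notsmall} and \eqref{small} over all $i$, and use \eqref{budget}. If no index is medium, then exactly $k-h$ are small, and we get (b). If some index is medium, then at most $k-h-1$ are small, and we get
\[ \sum_i\ch(G_i)\leq n+\bigl((k-h-1)f(h)+kC\varepsilon+o(1)\bigr)\ln n. \]
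By Lemma \ref{arith}, $(k-h-1)f(h)<c_k-\frac12$. Since $kC\varepsilon=\frac14$, (a) holds.
\end{proof}

\begin{thm}\label{main}
For every fixed $k\geq3$,
\[ \ch(k;n)=n+c_k\ln n+O(\ln\ln n),\qquad\text{where}\quad c_k=\frac{\lfloor k/2\rfloor}{\ln\dfrac{\lceil k/2\rceil}{\lceil k/2\rceil-1}}. \]
\end{thm}

\begin{proof}
The lower bound is Proposition \ref{lower}. The upper bound follows from Proposition \ref{upper}, because $(k-h)f(h)\leq c_k$ for $1\leq h\leq k$ by Lemma \ref{arith}(b).
\end{proof}

Thus the main term of the excess is $\log_2n$ for $k=3$, $2\log_2n$ for $k=4$, and $2\log_{3/2}n$ for $k=5$. As $k$ grows, $c_k\sim k^2/4$. The same estimates describe the extremal decompositions.

\begin{cor}
For each $k\geq3$ there is an $\varepsilon>0$ such that the following holds for all sufficiently large $n$. If $G_1,\ldots,G_k$ attains $\ch(k;n)$, then exactly $\lceil k/2\rceil$ of the graphs have clique number at least $n^\varepsilon$, and the others have clique number less than $(\ln n)^4$. Moreover, any choice of one maximum clique from each $G_i$ covers all but $O(\ln\ln n)$ vertices.
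\end{cor}

\begin{proof}
Proposition \ref{lower} rules out case (a) of Proposition \ref{upper}. Comparing it with case (b) gives
\[ \bigl(c_k-(k-h)f(h)\bigr)\ln n+\frac{|U|}{88}\leq O(\ln\ln n). \]
By Lemma \ref{arith}(b), this forces $h=H$ and $|U|=O(\ln\ln n)$.
\end{proof}

We have not determined the term of order $\ln\ln n$. Already for $k=3$, the construction involves $\ch(K_{m*2})$, and by \cite{ert} the corresponding term for that graph is governed by the least number of edges in a uniform hypergraph that is not $2$-colorable.

\end{document}
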